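# THE PATH ALGEBRA OF STABLE CURVES AND ITS PRIMITIVE ELEMENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluing two-pointed stable curves end to end turns the homology of their moduli spaces into a noncommutative bialgebra, which acts on quantum cohomology. Manin and Zograf asked for the primitive elements of its dual. We prove that, once the class of a point is inverted, this algebra becomes the free product of a commutative algebra and a free associative algebra, both with explicit generators. This gives all primitive elements, and all representations in which the class of a point is invertible. We also compute the rational homology of the classifying space of the monoid of two-pointed stable curves.

**0. Introduction and summary.** Let $K$ be a field of characteristic zero. A stable curve with two marked points can be read as a complex path. Composition of paths makes

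$$A=K\oplus\bigoplus_{g\ge1}H_*(\overline M_{g,2},K)$$

a bialgebra. It was introduced in [MZ, §7], and it acts on the quantum cohomology of every smooth projective variety.

The paper [MZ] poses two classification problems. The first concerns the space $L$ of families of classes on all $\overline M_{g,n}$ that are additive under all gluings. Teleman [T] proved that $L$ is spanned by the classes $\kappa_a$ and the components $\mu_a$ of the Chern character of the Hodge bundle. The second asks for the primitive elements of the dual of $A$, that is, for the families $h_g\in H^*(\overline M_{g,2})$ that are additive under composition of paths. As far as we know it has remained open. We solve it by determining the structure of the algebra.

(A) Let $e\in H_0(\overline M_{1,2})$ be the class of a point. Theorem 3.2 gives an explicit isomorphism

$$A[e^{-1}]\;\cong\;\bigl(K[t,t^{-1}]\otimes\operatorname{Sym}\mathfrak a\bigr)*T(W).$$

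Here $*$ is the free product and $T(W)$ is the tensor algebra. The commuting generators are dual to the $\kappa$-classes and to classes on *tails*, which are subcurves hanging off the path. The free generators are the coefficients of a noncommutative $R$-matrix, together with the duals of classes on *bridges*, which are subcurves that the path crosses and that are attached by at least two nodes on each side.

(B) Theorem 7.1 lists all primitive elements. In each positive even degree they form an infinite-dimensional space, in which $L$ contributes at most two dimensions. There are also primitive elements of odd degree.

(C) Theorem 8.1 computes the homology of the classifying space of the monoid $\coprod_g\overline M_{g,2}$. It is a counterpart for stable paths of the rational Madsen–Weiss theorem.

The one deep input is the stable cohomology of moduli of smooth curves [H], [Lo], [MW]. We pass to stable curves by Teleman's argument, which goes back to Atiyah and Bott: on strata with a component of large genus, the normal Euler class is not a zero divisor. Formula (4) is Givental's [Gi], without the symplectic condition, as in [ABLR]. Stable classes supported on the boundary were studied in [P] and [EG]. The closest classification known to us beyond [T] is that of [BRR], for F-cohomological field theories restricted to compact type. The vanishing condition on bridges is in the spirit of [PZ]. Our additional tool is a system of derivations of $A$, modelled on Fox's free differential calculus [F].

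We do not construct the quantum fundamental group of a general variety, which [MZ] also asks for. We do not describe the kernel of $A\to A[e^{-1}]$ either. The groups $H^*(\overline M_{p,l})$ enter our answers as given data.

**1. Notation.** Moduli spaces are stacks over $\mathbf C$, and (co)homology has coefficients in $K$. Graded spaces obey the sign rule, and $V^\vee$ is the degreewise dual of $V$.

For $m,n\ge1$, write $\overline M_{g;m,n}$ for $\overline M_{g,m+n}$ with $m$ points called *left* and $n$ called *right*. The one unstable case $\overline M_{0;1,1}$ is defined to be a point and is called *trivial*. There are gluing maps

$$b:\overline M_{g;m,1}\times\overline M_{h;1,n}\to\overline M_{g+h;m,n},\tag{1}$$

equal to the identity when a factor is trivial. Put $N_{m,n}=\bigoplus_gH_*(\overline M_{g;m,n})$. Then $A=N_{1,1}$, the space $N_{m,1}$ is a right $A$-module, and $N_{1,n}$ is a left $A$-module. We grade these spaces by homological degree, so $A_0=K[e]$.

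We write $\psi_-$ and $\psi_+$ for the cotangent classes at a unique left or right point. The cotangent classes at the two points glued by (1) are $u$ and $v$, in this order.

A degree-preserving map $N_{m,n}\to V$ is the same as a family of elements of $\bigoplus_kH^k(\overline M_{g;m,n})\otimes V_k$. We call it a *$V$-valued class*. Such classes are even, so no signs will appear. Juxtaposition of classes living on different factors means their exterior product, with coefficients multiplied in the order written. Thus a class $\Omega$ on the spaces $\overline M_{g;1,1}$, equal to $1$ in genus zero, is an algebra homomorphism exactly when $b^*\Omega=\Omega\,\Omega$. For a graded space $P$ of finite type, $[P]$ is the canonical element of $\prod_kP_k\otimes P_k^\vee$.

**1.1. The intersection rule.** Call a node *cutting* if it separates all left points from all right points. By stability, a curve has at most one cutting node with a given genus on its left. So, when neither factor is trivial, (1) is the embedding of a smooth divisor. Its normal class is $-u-v$.

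Let $\xi$ be any gluing morphism with the same target as $b$. There are two cases (cf. [GP, Appendix A]).

(i) One of the nodes created by $\xi$ is the cutting node that defines $b$. Then $\xi=b\circ\xi'$, and $b^*\xi_*\gamma=-(u+v)\,\xi'_*\gamma$.

(ii) Otherwise $\xi$ is transverse to $b$. Then $b^*\xi_*\gamma$ is a sum over the ways in which one of the glued curves can acquire that cutting node. Each term is the pushforward of the restriction of $\gamma$.

**2. Tails and bridges.** A *tail* is a pair $(p,l)\ne(0,1)$ with $p\ge0$ and $l\ge1$. To attach it to a curve $C$ is to glue the marked points of a curve in $\overline M_{p,l}$ to $l$ points of $C$. For $(p,l)=(0,2)$ we let $\overline M_{0,2}$ be a point and glue two points of $C$ to each other. Put

$$T_{p,l}=\bigl(H^*(\overline M_{p,l})[z_1,\dots,z_l]\bigr)^{S_l}.$$

In formulas, $z_i$ is replaced by the cotangent class of $C$ at the $i$-th attaching point. Here and in the similar spaces below, the variables have degree $2$, and all degrees are raised by twice the number of nodes created. Pushforward then preserves degrees.

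With symbols $s_a$ of degree $2a$ and $t$ of degree $0$, set

$$\mathfrak a=\bigoplus_{a\ge1}Ks_a\oplus\bigoplus_{p,l}T_{p,l}^\vee,\qquad U=K[t,t^{-1}]\otimes\operatorname{Sym}\mathfrak a .$$

Define a $U$-valued class on $\overline M_{g;m,n}$ by

$$\Xi=t^g\sum_{r\ge0}\frac1{r!}\sum\xi_*\Bigl(\exp\bigl(\textstyle\sum_as_a\kappa_a\bigr)\,[T_{p_1,l_1}]\cdots[T_{p_r,l_r}]\Bigr).\tag{2}$$

The inner sum runs over ordered lists of $r$ tails. The map $\xi$ attaches them to a connected stable *main curve* carrying all $m+n$ points, and the $\kappa_a$ are those of the main curve, defined as in [MZ, (6)]. Each tail raises the genus, so the sum is finite. On the trivial space we put $\Xi=1$.

**2.1. Lemma.** *For all maps* (1) *we have $b^*\Xi=\Xi\,\Xi$.*

**Proof.** The main curve is connected and carries all marked points. So a cutting node must be a cutting node of the main curve, with each tail attached wholly to one side of it. Now apply 1.1(ii) and the additivity of $\kappa_a$. ∎

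In particular, $\Xi$ defines a homomorphism $\chi:A\to U$ with $\chi(e)=t$.

A *bridge* $\beta$ is an unordered list of triples $(p_i;m_i,n_i)$ with $p_i\ge0$ and $m_i,n_i\ge1$, such that $m=\sum m_i\ge2$ and $n=\sum n_i\ge2$. Put $\overline M_\beta=\prod\overline M_{p_i;m_i,n_i}$. A point of $\overline M_\beta$ joins a curve with $m$ right points to a curve with $n$ left points. A trivial factor stands for a node joining these two curves directly. The group $\operatorname{Aut}\beta$ is generated by the groups $S_{m_i}\times S_{n_i}$ and the permutations of equal triples.

If $\beta$ has at least two triples, put $H_\beta=H^*(\overline M_\beta)$. If it has only one, let $H_\beta\subset H^*(\overline M_{p;m,n})$ be the common kernel of the maps $b^*$. Set

$$P_\beta=\bigl(H_\beta[z_1,\dots,z_m,w_1,\dots,w_n]\bigr)^{\operatorname{Aut}\beta}.$$

The $z_i$ and $w_j$ stand for the cotangent classes of the two joined curves at the attaching points.

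**3. The structure theorem.** With symbols $y_a$ of degree $2a$, put

$$W=\bigoplus_{a\ge1}Ky_a\oplus\bigoplus_\beta P_\beta^\vee,\qquad R=U*T(W)=\bigoplus_{r\ge0}U\otimes(W\otimes U)^{\otimes r}.$$

We call $r$ the *length*. Since $W$ lies in positive degrees, length is bounded in each degree.

For $g\ge1$ define an $R$-valued class on $\overline M_{g;1,1}$ by

$$\Omega=\sum\xi_*\bigl(\Xi\,[P_{\beta_1}]\,\Xi\cdots[P_{\beta_r}]\,\Xi\bigr).\tag{3}$$

The sum runs over all chains of total genus $g$ in which $r+1\ge1$ stable curves are joined consecutively by bridges. The left point is on the first curve and the right point on the last. Next put

$$Y(z)=1+\sum_{a\ge1}y_az^a,\qquad E(u,v)=\frac{1-Y(-u)^{-1}Y(v)}{u+v},$$

$$\Psi=\sum_{\substack{g_1+\dots+g_r=g\\ g_i\ge1}}b_*\bigl(Y(\psi_-)\,\Omega\,E\,\Omega\cdots E\,\Omega\,Y(-\psi_+)^{-1}\bigr).\tag{4}$$

Here $b$ is the iterated gluing, and each $E$ is evaluated at its own node. In genus zero, $\Omega=\Psi=1$.

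**3.1. Lemma.** *$\Psi:A\to R$ is a homomorphism, and $\Psi(e)=t$.*

**Proof.** In (3), no attaching node of a bridge is cutting, because $m,n\ge2$. A node inside a bridge can be cutting only if the bridge has a single triple and the node separates its left points from its right points. Such terms vanish by the definition of $H_\beta$. The remaining cutting nodes are cutting nodes of one of the $r+1$ curves. So Lemma 2.1 gives $b^*\Omega=\Omega\,\Omega$.

Now pull (4) back to a divisor (1). A chain that does not contain the corresponding node is split there with the factor $1$. A chain that contains it acquires the factor $-(u+v)E$. These factors add up to $Y(-u)^{-1}Y(v)$, so $b^*\Psi=\Psi\,\Psi$. The degree zero part of $\Psi$ is $t^g$. ∎

Let $A[e^{-1}]$ be the algebra obtained by freely adjoining an inverse of $e$. The element $e$ is not central.

**3.2. Theorem.** *$\Psi$ induces an isomorphism of graded algebras $A[e^{-1}]\to U*T(W)$.*

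**3.3. Corollary.** *To give an $A$-module $H$ on which $e$ acts invertibly is the same as to give a $U$-module $H$ and an arbitrary linear map $W\to\operatorname{End}H$. The action of $A$ is then given by* (2)–(4).

On quantum cohomology, $e$ acts as multiplication by the quantum Euler class, which is invertible exactly in the semisimple case [T]. The corollary classifies all actions with this invertibility property, whether or not they come from a cohomological field theory.

The proof of Theorem 3.2 occupies §§4–6.

**4. Derivations.** Fix $n\ge1$. A *shape* $\sigma$ is a partition of the $n$ right points into blocks $J$, with integers $p_J\ge0$ and $m_J\ge1$. Put $m=\sum m_J$ and

$$\overline M_\sigma=\prod_J\overline M_{p_J;m_J,|J|},\qquad P_\sigma=\bigl(H^*(\overline M_\sigma)[z_1,\dots,z_m]\bigr)^{\prod S_{m_J}}.$$

There are gluing maps

$$\xi_\sigma:\overline M_{h;1,m}\times\overline M_\sigma\to\overline M_{h+|\sigma|;1,n},\qquad|\sigma|=\sum_J(p_J+m_J-1),$$

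in which a trivial factor leaves a right point in place. For $m\ge2$, the class $\xi_{\sigma*}(\Xi\,[P_\sigma])$ is a map $N_{1,n}\to U\otimes P_\sigma^\vee$. We collect these maps in two groups.

The shapes with at least two blocks give a map

$$\Gamma:N_{1,n}\to U\otimes G_n,\qquad G_n=\bigoplus P_\sigma^\vee\quad(n\ge2).$$

For $n=1$ we put $G_1=K$ and $\Gamma=\chi$.

The shapes with one block give the components with $m\ge2$ of a map

$$D:N_{1,n}\to U\otimes Q_n,\qquad Q_n=\bigoplus_{m\ge1}(Z_m\otimes N_{m,n})_{S_m}.$$

Here $Z_m=K[z_1,\dots,z_m]^\vee$, with degrees raised by $2m$, for $m\ge2$. For $m=1$ we put $Z_1=\bigoplus_{a\ge1}Ky_a$. The coefficient of $y_a$ in $D$ is defined to be the $U\otimes N_{1,n}$-valued class

$$D_a=\psi_-^a\,\mathbf i-\delta_{n,1}\,\Xi\,(-\psi_+)^a-\sum b_*\bigl(\Xi\,E_a\,\mathbf i\bigr),\qquad E_a(u,v)=\frac{v^a-(-u)^a}{u+v}.\tag{5}$$

In this formula $\mathbf i$ is the class of the identity map of $N_{1,n}$, a missing tensor factor is $1$, and the sum runs over the maps (1) with two nontrivial factors. On the trivial space $D=0$.

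Gluing makes $Q_1$ a right $A$-module and defines a product $Q_1\otimes_AN_{1,n}\to Q_n$.

**4.1. Lemma.** *For $x\in A$ and $y\in N_{1,n}$,*

$$\Gamma(xy)=\chi(x)\Gamma(y),\qquad D(xy)=\chi(x)D(y)+D(x)\,y .$$

**Proof.** We may assume that neither $x$ nor $y$ lives on the trivial space. Let $m\ge2$. No node created by $\xi_\sigma$ is cutting. A cutting node on the first curve must have all $m$ attaching points on its right. By Lemma 2.1, such nodes contribute $\chi(x)\Gamma(y)$ or $\chi(x)D(y)$. A cutting node on a curve of $\overline M_\sigma$ is possible only when there is one block, and such nodes contribute $D(x)y$.

For (5), use $b^*\mathbf i=\mathbf i\,\mathbf i$ and write $\Sigma$ for the last sum. Rule 1.1 gives

$$b^*\Sigma=\Sigma\,\mathbf i+\Xi\,\Sigma-\Xi\,\bigl(v^a-(-u)^a\bigr)\,\mathbf i .$$

Substituting this into the pullback of (5) gives $b^*D_a=D_a\,\mathbf i+\Xi\,D_a$. ∎

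**5. Homology in the limit.** Let $F_n$ be the direct limit of $N_{1,n}\to N_{1,n}\to\cdots$, where each arrow is left multiplication by $e$. Put $\Theta=(\Gamma,D)$. We have $D(e)=0$, because $Q_1$ lies in positive degrees. Hence $\Theta(ey)=t\,\Theta(y)$, and $\Theta$ extends to $F_n$.

**5.1. Proposition.** *The map $\Theta:F_n\to U\otimes(G_n\oplus Q_n)$ is bijective.*

We use the following theorem of Harer, Looijenga and Madsen–Weiss [H], [Lo], [MW].

*For every $k$ there is $h_0\ge2$ such that, for all $h\ge h_0$ and $l\ge0$, the map*
$$K[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_l]\to H^*(M_{h,l})$$
*is bijective in degrees $\le k+1$.*

A hat will denote the bundle of nonzero tangent vectors at the left point. By the Gysin sequence, for $h\ge h_0$ we have

$$H^*(\widehat M_{h,1+l})=K[\kappa_1,\kappa_2,\dots,z_1,\dots,z_l]\quad\text{in degrees}\le k.\tag{6}$$

**Proof of Proposition 5.1.** Fix a degree $k$ and the corresponding $h_0$.

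(a) *Strata.* For a curve in $\overline M_{g;1,n}$, let $C_0$ be the irreducible component through the left point. Normalize all nodes lying on $C_0$. This presents the curve as a smooth curve, of genus $h$ say, with some tails and one shape attached. The unordered list of tails, together with the shape, is the *type* $\tau$ of the curve. The number $|\tau|=g-h$ depends only on $\tau$. Let $\overline M_\tau$ be the product of the moduli spaces of the tails and the shape, and let

$$\xi_\tau:\overline M_{h,1+l}\times\overline M_\tau\to\overline M_{g;1,n}$$

be the gluing map.

Let $c$ be the number of nodes on $C_0$. Let $d$ be the total degree of the log canonical sheaf on the other components. Order the pairs $\nu(\tau)=(d,c)$ lexicographically.

Smoothing nodes away from $C_0$ preserves the type. Smoothing a set of nodes that includes one on $C_0$ lowers $\nu$. Indeed, either another component merges with $C_0$ and $d$ drops, or $d$ is unchanged and $c$ drops. In all cases $h$ does not decrease.

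Hence the curves of type $\tau$ form a smooth locally closed substack $S_\tau$ of codimension $c$. It is the quotient of $M_{h,1+l}\times\overline M_\tau$ by the group $\operatorname{Aut}\tau$ which renumbers attaching points and equal tails. The union $Y_g$ of the strata with $h\ge h_0$ is open.

If the curve in $\overline M_{h,1+l}$ is singular, one of its nodes lies on its component through the left point. So $\xi_\tau$ maps such points to strata with larger $\nu$.

(b) *Coordinates.* Decompose the degree $k$ part of $U\otimes(G_n\oplus Q_n)$ as $\bigoplus_{g\in\mathbf Z}\bigoplus_\tau V_{g,\tau}$. The tails of $\tau$ record the factors $T^\vee_{p,l}$ that occur in $U$. Its shape $\sigma$ records the summand of $G_n\oplus Q_n$, and the power of $t$ is $g-|\sigma|$. The summand $G_1$ is assigned to the shape with a single trivial factor. Each $V_{g,\tau}$ is finite-dimensional, and $\Theta$ maps $H_k(\overline M_{g;1,n})$ into $\bigoplus_\tau V_{g,\tau}$.

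A linear form on $V_{g,\tau}$ therefore gives a class in $H^k(\widehat Y_g)$. We claim that for $|\tau|\le g-h_0$ these are the classes $\xi_{\tau*}\gamma$, where $\gamma$ runs bijectively through the elements of cohomological degree $k-2c$ in

$$\bigl(H^*(\overline M_\tau)[\kappa_1,\kappa_2,\dots,z_1,\dots,z_l]\bigr)^{\operatorname{Aut}\tau}.\tag{7}$$

For shapes with $m\ge2$ this is the definition of $\Theta$, combined with (2). For $m=1$, the first term of (5) vanishes on $\widehat Y_g$. If the shape is trivial, $\chi$ and the second terms of (5) supply the powers $z^a$, $a\ge0$, up to sign. If it is nontrivial, the third terms supply the products $E_a(z,v)f$ with $f\in H^*(\overline M_\sigma)$. The polynomial $E_a$ has degree $a-1$ in $z$ and leading coefficient $\pm1$, so the $E_a$ form a basis of $H^*(\overline M_\sigma)[z]$ over $H^*(\overline M_\sigma)$. This proves the claim.

For $|\tau|>g-h_0$ the same formulas give zero on $\widehat Y_g$, because the image of $\xi_\tau$ does not meet $Y_g$.

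(c) *These classes form a basis.* Add the strata of $\widehat Y_g$ one at a time, in order of increasing $\nu$. We show by induction that the classes attached to the strata already added give a basis of $H^k$ of their union. Let $O$ be the current union, which is open, and let $S=\widehat S_\tau$ be the next stratum. Consider the exact sequence

$$H^{k-2c}(S)\to H^k(O\cup S)\to H^k(O).$$

The second map is onto, because the basis of $H^k(O)$ consists of classes defined on all of $\widehat Y_g$.

By (6), the ring $H^*(S)$ agrees with (7) in degrees $\le k$. The first map, followed by restriction to $S$, is multiplication by the normal Euler class. This class is a product of factors $-z_i-\psi$, one for each node on $C_0$, where $\psi$ is the cotangent class of the other branch. It is not a zero divisor in (7), so the first map is injective.

By (a), the preimage of $O\cup S$ under the framed version of $\xi_\tau$ is the finite cover $\widehat M_{h,1+l}\times\overline M_\tau$ of $S$. So the classes $\xi_{\tau*}\gamma$ run bijectively through the image of the first map. This completes the induction.

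(d) *Conclusion.* By (b) and (c), the composite

$$H_k(\widehat Y_g)\to H_k(\overline M_{g;1,n})\xrightarrow{\ \Theta\ }\bigoplus_\tau V_{g,\tau}$$

is injective, with image the sum over $|\tau|\le g-h_0$. Since $t^jV_{g,\tau}=V_{g+j,\tau}$, the map $\Theta$ on $F_n$ is onto.

Suppose that $y\in H_k(\overline M_{g;1,n})$ and $\Theta(y)=0$. The class $e^{h_0}y$ is obtained by attaching a fixed smooth curve of genus $h_0$ on the left. It therefore comes from $H_k(\widehat Y_{g+h_0})$, and so it vanishes. Thus $y=0$ in $F_n$. ∎

**6. Proof of Theorem 3.2.**

(a) *A bimodule.* Identify $F_1$ with $U\oplus(U\otimes Q_1)$ by $\Theta$. By Lemma 4.1, the right action of $A$ is

$$(f,q)\,x=\bigl(f\chi(x),\;fD(x)+qx\bigr).$$

It commutes with left multiplication by $U$. So we have an exact sequence of $(U,A)$-bimodules

$$0\to U\otimes Q_1\to F_1\to U\to0.\tag{8}$$

For $n\ge2$, Proposition 5.1 identifies $F_1\otimes_AN_{1,n}=F_n$ with $U\otimes(G_n\oplus Q_n)$. By Lemma 4.1, this identification is the $U$-linear map

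$$(f,q)\otimes y\mapsto\bigl(f\Gamma(y),\;fD(y)+qy\bigr).\tag{9}$$

Tensoring (8) with $N_{1,n}$, we find that $\Theta$ induces an isomorphism

$$U\otimes_AN_{1,n}\cong U\otimes C_n,\qquad C_n=G_n\oplus\operatorname{coker}\bigl(Q_1\otimes_AN_{1,n}\to Q_n\bigr).\tag{10}$$

The part $m=1$ contributes nothing to this cokernel. For $m\ge2$, the dual of the cokernel consists of the invariant polynomials whose coefficients are killed by all $b^*$.

(b) *The space $W$.* Exchanging left and right is an anti-automorphism of $A$ which preserves $\Xi$. The mirror image of (10) is an isomorphism $N_{m,1}\otimes_AU\cong C'_m\otimes U$ for $m\ge2$.

The $S_m$-orbits of the mirrored shapes occurring in $C'_m$ are exactly the bridges with $m$ left points. Hence $\bigoplus_{m\ge2}(Z_m\otimes C'_m)_{S_m}\cong\bigoplus_\beta P_\beta^\vee$. We also have $(Z_1\otimes A)\otimes_AU=Z_1\otimes U$. We obtain a map of right $A$-modules $\pi:Q_1\to W\otimes U$ which induces

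$$Q_1\otimes_AU\cong W\otimes U.\tag{11}$$

The $\beta$-component of $(1\otimes\pi)D$ is a composite of two pushforwards, one attaching the right curve and one the left. It is therefore $\xi_*(\Xi\,[P_\beta]\,\Xi)$ times the size of the orbit. We absorb this constant into $\pi$. The $y_a$-component is (5) with $\mathbf i$ replaced by $\Xi$, and this is the part of (4) of length one in $y_a$. Consequently

$$\Psi(x)=\chi(x)+(1\otimes\pi)D(x)+\text{terms of length}\ge2.\tag{12}$$

(c) *A homomorphism in the other direction.* Put $A'=A[e^{-1}]$, and extend $\Psi$ and $\chi$ to it. The natural map $\lambda:F_1\to A'$ induces an isomorphism $F_1\otimes_AA'\cong A'$. So $U$ acts on $A'$ by endomorphisms of right $A'$-modules, that is, by left multiplications. This gives a homomorphism

$$\iota:U\to A',\qquad\lambda(f\ell)=\iota(f)\lambda(\ell)\quad(f\in U,\ \ell\in F_1).$$

In particular $\iota(f)=\lambda(f,0)$ and $\iota(t)=e$. Define a map of right $A$-modules $j:Q_1\to A'$ by $j(q)=\lambda(0,1\otimes q)$. By (12),

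$$\Psi\iota(f)\equiv f,\qquad\Psi j(q)\equiv\pi(q)\qquad\text{modulo length}\ge2.\tag{13}$$

In particular $\chi\iota=\mathrm{id}$, so $\chi:A'\to U$ is onto. By (11) we can choose a graded linear map $s:W\to Q_1\otimes_AA'$ lifting $w\mapsto w\otimes1$. Let $\varphi(w)$ be the image of $s(w)$ under $q\otimes x\mapsto j(q)x$. The maps $\iota$ and $\varphi$ define a homomorphism $\Phi:R\to A'$.

By (13), $\Psi\Phi$ fixes the elements of $U$ and of $W$ modulo length $\ge2$. It therefore induces the identity on the graded algebra associated with the length filtration. Since length is bounded in each degree, $\Psi\Phi$ is bijective.

(d) *$\Phi$ is onto.* The algebra $A'$ is generated by $\lambda(F_1)$, hence by $\iota(U)$ and $j(Q_1)$. Its degree zero part is $K[e,e^{-1}]$, so the kernel of $\chi:A'\to U$ lies in positive degrees. By (11) and the graded Nakayama lemma, $s(W)$ generates the right $A'$-module $Q_1\otimes_AA'$. Hence $j(Q_1)\subset\varphi(W)A'$.

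Since $W$ lies in positive degrees, every homogeneous $j(q)$ is a sum of products of elements $\varphi(w)$ with elements of lower degree. Induction on the degree shows that $\Phi$ is onto. Together with (c), this proves that $\Phi$ and $\Psi$ are isomorphisms. ∎

**7. Primitive elements.** A primitive element of degree $k$ is a family $h_g\in H^k(\overline M_{g,2})$, $g\ge1$, with $b^*h=h\otimes1+1\otimes h$. In degree zero these are the multiples of the genus. Besides $\kappa_a$, consider the following families.

(i) For $a\ge1$, the class $\rho_a=\psi_-^a-(-\psi_+)^a-\sum b_*E_a(u,v)$.

(ii) For $\alpha\in T_{p,l}$, the pushforward $\theta_{p,l}(\alpha)$ of $\alpha$ under
$$\overline M_{g-p-l+1,\,2+l}\times\overline M_{p,l}\to\overline M_{g,2}.$$

(iii) For $\alpha\in P_\beta$, the sum $\theta_\beta(\alpha)$ of the pushforwards of $\alpha$ under all maps
$$\overline M_{g';1,m}\times\overline M_\beta\times\overline M_{g'';n,1}\to\overline M_{g,2}.$$

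**7.1. Theorem.** *All these families are primitive. Every primitive element of degree $k>0$ has a unique expression*

$$h=c\,\kappa_{k/2}+c'\rho_{k/2}+\sum_{p,l}\theta_{p,l}(\alpha_{p,l})+\sum_\beta\theta_\beta(\alpha_\beta).$$

*Here $c,c'\in K$, and the first two terms are absent for odd $k$. The elements $\alpha_{p,l}\in T_{p,l}$ and $\alpha_\beta\in P_\beta$ are arbitrary of degree $k$. The sums may be infinite, and they are finite in each genus.*

**Proof.** Let $\epsilon:A\to K$ be the counit, which sends $e$ to $1$ and kills positive degrees. A primitive element is a linear form on $A$, supported in degree $k$, such that $h(xy)=h(x)\epsilon(y)+\epsilon(x)h(y)$. Such a derivation extends uniquely to $A[e^{-1}]\cong R$. A derivation of $R$ of degree $k>0$ is freely determined by its values on $\mathfrak a_k\oplus W_k$. It remains to put $t=1$ in (2)–(4) and read off the linear terms. The coefficient of $s_a$ is $\kappa_a$, that of $y_a$ is $\rho_a$, and the other generators give (ii) and (iii). ∎

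**7.2. Examples.** In degree $2$ the theorem gives $\kappa_1$, $\rho_1$, $\delta_{\mathrm{irr}}$ and, for each $p\ge1$, the divisor of curves with an unmarked tail $(p,1)$. The first bridge appears in degree $4$. It is the locus of curves made of two halves, each carrying one marked point, which meet in two nodes.

The elements $\theta_{p,l}(z_1^{a-1})$ with $l=1$ and $p\ge1$ are independent. So the primitive elements of degree $2a$ form an infinite-dimensional space. The image of $L$ in it is spanned by $\kappa_a$ and, for odd $a$, by $\mu_a$. In our basis Mumford's formula [Mu], in its pointed form, reads

$$\mu_a=\frac{B_{a+1}}{(a+1)!}\Bigl(\kappa_a-\rho_a+\tfrac12\theta_{0,2}\bigl(E_a(z_1,z_2)\bigr)+\sum_{p\ge1}\theta_{p,1}\bigl(E_a(z_1,\psi_1)\bigr)\Bigr).$$

Every irreducible representation of $S_l$ occurs in $K[z_1,\dots,z_l]$. So every isotypic part of every $H^*(\overline M_{p,l})$, $l\ge1$, produces nonzero primitive elements. For instance, $S_{11}$ acts by the sign character on $H^{11}(\overline M_{1,11})$, the space attached to the cusp form of weight $12$. Multiplying by the Vandermonde determinant gives nonzero primitive elements of degree $11+110+22=143$. Having odd degree, they are not algebraic.

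**8. The classifying space.** The coarse spaces of the $\overline M_{g;1,1}$, $g\ge0$, form a topological monoid $\mathcal X$. For $m,n\ge2$, let $M^\circ_{p;m,n}\subset\overline M_{p;m,n}$ be the open locus of curves with no cutting node. Define $\widetilde W$ in the same way as $W$, except that $H_\beta=H_c^*(M^\circ_{p;m,n})$ for a bridge with a single triple. The symbol $[1]$ raises degrees by one.

**8.1. Theorem.** *There is an isomorphism of graded vector spaces*

$$H_*(B\mathcal X)\cong\operatorname{Sym}\bigl((K\oplus\mathfrak a)[1]\bigr)\oplus\widetilde W[1].$$

**Proof.** The nerve of $\mathcal X$ is the union of the simplicial projective varieties obtained by bounding the total genus. Their terms have quotient singularities, hence pure cohomology. So the spectral sequence of the nerve degenerates at the second page, by weights [D]. Thus $H_*(B\mathcal X)$ is the total homology of $K\otimes_A^{\mathbf L}K$, where $A$ acts on $K$ by $\epsilon$.

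The right $A$-module $F_1$ is a direct limit of free modules, so it is flat, and $F_1\otimes_AK=K$. By (8), the complex $U\otimes_A^{\mathbf L}K$ is the cone of a map $U\otimes(Q_1\otimes_A^{\mathbf L}K)\to K$. This map is zero, because $Q_1$ lies in positive degrees. Applying $K\otimes_U^{\mathbf L}-$ gives

$$K\otimes_A^{\mathbf L}K\simeq\bigl(K\otimes_U^{\mathbf L}K\bigr)\oplus\bigl(Q_1\otimes_A^{\mathbf L}K\bigr)[1].\tag{14}$$

By the Koszul resolution, the first summand has homology $\operatorname{Sym}((K\oplus\mathfrak a)[1])$.

Let $\mathcal C_{m,n}$ be the cone of $N_{m,1}\otimes_A^{\mathbf L}N_{1,n}\to N_{m,n}$. It is acyclic for $m=1$. From (8), (9) and the flatness of $F_1$ we obtain, for $n\ge2$,

$$K\otimes_A^{\mathbf L}N_{1,n}\simeq G_n\oplus\bigoplus_{m\ge2}(Z_m\otimes\mathcal C_{m,n})_{S_m}.$$

Now take the mirror image, as in §6(b). It shows that $Q_1\otimes_A^{\mathbf L}K$ is the sum of $Z_1$, of the spaces $P_\beta^\vee$ for bridges with at least two triples, and of

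$$\bigoplus_{m,n\ge2}\bigl(Z_m\otimes\mathcal C_{m,n}\otimes Z_n\bigr)_{S_m\times S_n}.$$

Compute $\mathcal C_{m,n}$ with the normalized bar complex. In genus $p$, its $i$-th term is the homology of the disjoint union of the $i$-fold intersections of the $p+1$ divisors (1) in $\overline M_{p;m,n}$. These divisors are smooth and cross normally, and their complement is $M^\circ_{p;m,n}$. The dual complex is therefore the first page of the weight spectral sequence of $H_c^*(M^\circ_{p;m,n})$. Its $i$-th cohomology in degree $k$ is $\operatorname{gr}^W_kH_c^{k+i}(M^\circ_{p;m,n})$. Summing over $i$ and $k$, we see that $Q_1\otimes_A^{\mathbf L}K$ has total homology $\widetilde W$. The theorem now follows from (14). ∎

## References

[ABLR] A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi. *Semisimple flat F-manifolds in higher genus.* Comm. Math. Phys. 397 (2023), 141–197.

[BRR] G. Borot, S. Ragni, P. Rossi. *Reconstruction of F-cohomological field theories on moduli of compact type.* Preprint arXiv:2604.07270.

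[D] P. Deligne. *Théorie de Hodge III.* Publ. Math. IHÉS 44 (1974), 5–77.

[EG] J. Ebert, J. Giansiracusa. *Pontrjagin–Thom maps and the homology of the moduli stack of stable curves.* Math. Ann. 349 (2011), 543–575.

[F] R. H. Fox. *Free differential calculus I.* Ann. of Math. 57 (1953), 547–560.

[Gi] A. Givental. *Gromov–Witten invariants and quantization of quadratic Hamiltonians.* Mosc. Math. J. 1 (2001), 551–568.

[GP] T. Graber, R. Pandharipande. *Constructions of nontautological classes on moduli spaces of curves.* Michigan Math. J. 51 (2003), 93–109.

[H] J. Harer. *Stability of the homology of the mapping class groups of orientable surfaces.* Ann. of Math. 121 (1985), 215–249.

[Lo] E. Looijenga. *Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel–Jacobi map.* J. Algebraic Geom. 5 (1996), 135–150.

[MW] I. Madsen, M. Weiss. *The stable moduli space of Riemann surfaces: Mumford's conjecture.* Ann. of Math. 165 (2007), 843–941.

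[MZ] Yu. I. Manin, P. Zograf. *Invertible cohomological field theories and Weil–Petersson volumes.* Ann. Inst. Fourier 50 (2000), 519–535; arXiv:math/9902051.

[Mu] D. Mumford. *Towards an enumerative geometry of the moduli space of curves.* In: Arithmetic and Geometry, Part II, Birkhäuser, 1983, 271–328.

[PZ] R. Pandharipande, D. Zvonkine. *Cohomological field theories with non-tautological classes.* Preprint arXiv:1802.08981.

[P] M. Pikaart. *An orbifold partition of $\overline M_g^n$.* In: The Moduli Space of Curves, Progr. Math. 129, Birkhäuser, 1995, 467–482.

[T] C. Teleman. *The structure of 2D semi-simple field theories.* Invent. Math. 188 (2012), 525–588.
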